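# A short energy proof of Pres's theorem on comb-like domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pres characterized the comb-like domains in $\mathbb R^N$ that carry a minimal harmonic function majorizing the exponentially growing harmonic function of the inscribed cylinder. Under a regularity condition on the spacing of the teeth, the criterion is that the gaps be square-summable. We give a short proof, based on one inequality for the growth of the Dirichlet integral from a tooth to the next. The proof also shows that the regularity condition is unnecessary.

## 1. Introduction

Let $N\ge2$ and write points of $\mathbb R^N$ as $x=(x',t)\in\mathbb R^{N-1}\times\mathbb R$. Let $B'$ be the unit ball of $\mathbb R^{N-1}$ and $U=B'\times\mathbb R$. Let $\alpha^2$, with $\alpha>0$, be the first Dirichlet eigenvalue of $B'$, and let $\phi$ be its eigenfunction with $\phi(0)=1$. Put
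$$h(x)=e^{\alpha t}\phi(x')\ \text{ on } U,\qquad h=0\ \text{ on }\mathbb R^N\setminus U.$$
Then $h$ is locally Lipschitz and subharmonic on $\mathbb R^N$, and harmonic on $U$.

Given $0\le a_1<a_2<\cdots$ with $a_n\to\infty$, set
$$d_n=a_{n+1}-a_n,\qquad E=\bigcup_{n\ge1}(\mathbb R^{N-1}\setminus B')\times\{a_n\},\qquad \Omega=\mathbb R^N\setminus E .$$

**Theorem.** *For every such sequence the following are equivalent.*

*(a) There is a positive harmonic function $u$ on $\Omega$ that satisfies $u\ge h$ on $U$ and vanishes continuously on $E$.*

*(b) $\sum_n d_n^2<\infty$.*

*If (b) holds, then $u$ can be chosen minimal: every harmonic $v$ with $0\le v\le u$ on $\Omega$ is a constant multiple of $u$.*

### Previous results

Pres [10, Theorem 1.1] proved this under the additional hypotheses that $d_n\to0$ and that, for some $\nu>1$,
$$\nu^{-1}\le d_k/d_j\le\nu\qquad\text{whenever } |a_k-a_j|<4. \tag{R}$$
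She noted that (R) is not needed for (a)⇒(b), and that (a) passes to comb-like subdomains. Hers is the only proof we know of in general dimension. It uses:

- harmonic measure estimates near the edges of the teeth, which is where (R) enters;
- a boundary estimate obtained from Bessel functions and a theorem of Domar;
- an alternating iteration on an auxiliary domain;
- the Martin representation and minimal thinness, followed by two changes of domain.

For $N=2$, condition (b) is also the criterion for the comb to have an angular derivative at infinity; see Rodin and Warschawski [11] and Jenkins [8]. Related majorization problems were treated by Benedicks [2], Eiderman and Essén [4], and Ghergu and Pres [6].

### What is new

The new contribution is the proof that (b) implies (a) with $u$ minimal. It uses none of the four ingredients above. Its only quantitative input is the elementary lemma of Section 2. We construct $u$ directly on $\Omega$ as the least harmonic majorant of $h$, and minimality follows from that description.

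Neither (R) nor $d_n\to0$ is assumed. To our knowledge the theorem without (R) is new for $N\ge3$. Section 6 shows that it cannot be obtained from Pres's theorem by passing to subdomains.

The lemma is in the tradition of Carleman's method [3] and of the Saint-Venant energy estimates of Toupin [13] and Oleinik and Yosifian [9]. Its discrete form resembles Widman's hole-filling [14], and the cosine cut-off is familiar from IMS localization [12]. The point here is to work with a whole slab between two teeth. A single cross-section of that slab is all of $\mathbb R^{N-1}$ and has no spectral gap. The Harnack step in the easy implication (a)⇒(b) is due to Pres, and we reproduce it.

### Standard facts

We use basic properties of harmonic, subharmonic and Sobolev functions, as in [1, 7]. In particular:

- The Dirichlet problem with continuous data on a bounded open set has a classical solution if every boundary point has a local barrier.
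- A subharmonic function with a harmonic majorant has a least harmonic majorant.
- Wirtinger's inequality: $(\pi/d)^2\int_I f^2\le\int_I (f')^2$ for $f\in H_0^1(I)$, where $I$ is an interval of length $d$.
- The function $\phi$ is radial, positive in $B'$ and smooth on $\overline{B'}$. Its inward normal derivative on $\partial B'$ is a constant $\kappa>0$. Hence $\phi(x')\ge c(1-|x'|)$ for some $c>0$.

We write $\nabla'$ for the gradient in $x'$ and $v_t$ for $\partial v/\partial t$.

## 2. Growth of the Dirichlet integral

Define
$$D_n(v)=\int_{\{t<a_n\}}|\nabla v|^2\,dx .$$
Note that $D_n(h)=Ae^{2\alpha a_n}$, where $A=\alpha\int_{B'}\phi^2$.

**Lemma.** *Let $v\ge0$ be continuous and subharmonic on $\mathbb R^N$. Suppose that $v=0$ on $E$ and that $v\in H^1(\{t<s\})$ for every real $s$. Then*
$$D_{n+1}(v)\ \ge\ \Bigl(1+\frac{2\alpha d_n}{1+d_n/2}\Bigr)D_n(v)\qquad(n\ge1).$$

*Proof.* Write $d=d_n$, $\beta=\alpha/(1+d/2)$ and $S=\mathbb R^{N-1}\times(a_n,a_{n+1})$.

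Let $\eta(t)$ be $1$ for $t\le a_n$, $0$ for $t\ge a_{n+1}$, and linear in between. The function $\eta v$ is an $H^1$-limit of non-negative test functions supported in $\{t<a_{n+1}+1\}$. Subharmonicity therefore gives $\int\nabla v\cdot\nabla(\eta v)\le0$, and so
$$d\,D_n(v)\le d\int\eta|\nabla v|^2\le\int_S vv_t=\int_{S\cap U}vv_t . \tag{1}$$
The last equality holds because $v$ vanishes at both ends of each segment $\{x'\}\times[a_n,a_{n+1}]$ with $|x'|\ge1$.

Next, let $\theta(x')=\min\{\pi(|x'|-1)^+/d,\ \pi/2\}$. The function $v\cos\theta$ equals $v$ on $U$ and vanishes for $|x'|\ge1+d/2$. By the Cauchy–Schwarz inequality,
$$|\nabla'(v\cos\theta)|^2=|\cos\theta\,\nabla'v-\sin\theta\;v\nabla'\theta|^2\le|\nabla'v|^2+v^2|\nabla'\theta|^2 .$$
The first Dirichlet eigenvalue of the ball $(1+d/2)B'$ is $\beta^2$. Apply this to $v\cos\theta$ for almost every $t$, and then use Wirtinger's inequality on the segments just mentioned:
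$$\begin{aligned}
\beta^2\int_{S\cap U}v^2\le\int_S|\nabla'(v\cos\theta)|^2
&\le\int_S|\nabla'v|^2+\frac{\pi^2}{d^2}\int_{S\setminus U}v^2\\
&\le\int_S|\nabla'v|^2+\int_{S\setminus U}v_t^2 .
\end{aligned} \tag{2}$$

Combining (1) and (2) gives
$$2\beta d\,D_n(v)\le\int_{S\cap U}\bigl(\beta^2v^2+v_t^2\bigr)\le\int_S|\nabla v|^2=D_{n+1}(v)-D_n(v).\qquad\square$$

We have $\alpha(1-d/2)\le\beta\le\alpha$, and $\log(1+y)\ge y-y^2/2$ for $y\ge0$. Hence
$$\log(1+2\beta d)\ge2\alpha d-Kd^2,\qquad K=\alpha+2\alpha^2 .$$
Iterating the lemma, we obtain
$$e^{-2\alpha a_n}D_n(v)\le\exp\Bigl(K\sum_{j=n}^{m-1}d_j^2\Bigr)\,e^{-2\alpha a_m}D_m(v)\qquad(m>n). \tag{3}$$

## 3. Proof that (b) implies (a)

**Step 1. A barrier.** Let $p=(p',\tau)\in E$ and put
$$\zeta(x)=(p'-x')\cdot\frac{p'}{|p'|}+i(t-\tau),\qquad b_p(x)=\operatorname{Re}\zeta^{1/3}+|x-p|^2-N(t-\tau)^2,$$
with the principal branch of the cube root. If $\zeta(x)\in(-\infty,0]$, then $x\in E$. So $b_p$ is harmonic on $\Omega$. It is continuous on $\mathbb R^N$, and $b_p(p)=0$. Since $\operatorname{Re}\zeta^{1/3}\ge\frac12|t-\tau|^{1/3}$, we have
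$$b_p(x)\ge|x-p|^2\qquad\text{for }|x-p|\le r:=1/(2N). \tag{4}$$
Thus $b_p$ is a local barrier at $p$.

**Step 2. Approximation.** Let $\Omega_k=\Omega\cap\{|x|<k\}$. Every point of $\partial\Omega_k$ has a local barrier, by Step 1 or by the exterior ball condition. So there is a continuous function $u_k$ on $\mathbb R^N$ that is harmonic on $\Omega_k$ and equal to $h$ elsewhere. In particular $u_k=0$ on $E$.

By the maximum principle, $u_k\ge h$. At points outside $\Omega_k$, therefore, $u_k$ inherits the sub-mean-value inequality from $h$. Hence $u_k$ is subharmonic on $\mathbb R^N$. The maximum principle on $\Omega_{k+1}$ now gives $u_k\le u_{k+1}$.

By Dirichlet's principle,
$$u_k\in H^1(\{t<a_m\})\quad\text{and}\quad D_m(u_k)\le D_m(h)=Ae^{2\alpha a_m}\qquad\text{whenever }a_m\ge k. \tag{5}$$
To check this directly, let $f=(u_k-h-\varepsilon)^+$ with $\varepsilon>0$. This function is Lipschitz with compact support in $\Omega_k$, so
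$$\int\nabla(h+f)\cdot\nabla f=\int\nabla u_k\cdot\nabla f=0 .$$
Hence $D_m(h+f)=D_m(h)-D_m(f)\le D_m(h)$. As $\varepsilon\to0$ we have $h+f\to u_k$ in $L^2(\{t<a_m\})$, and (5) follows by weak compactness in $H^1$.

**Step 3. A uniform bound.** Apply (3) to $u_k$, with $m>n$ so large that (5) holds. This gives
$$D_n(u_k)\le Ae^{2\alpha a_n}\exp\Bigl(K\sum_{j\ge n}d_j^2\Bigr)\qquad\text{for all }n,k. \tag{6}$$
By (b) the right side is finite, and it does not depend on $k$.

Fix $R>1+a_1$ and let $Z=\{|x'|<R,\ |t|<R\}$. By (6), the gradients $\nabla u_k$ are bounded in $L^2(Z)$. Since $u_k(x',a_1)=0$ for $|x'|\ge1$, integration in $t$ shows that the $u_k$ are bounded in $L^2(Z\setminus U)$. By Poincaré's inequality, $u_k-c_k$ is bounded in $L^2(Z)$, where $c_k$ is the mean of $u_k$ over $Z$. These two bounds show that $(c_k)$ is bounded, so $(u_k)$ is bounded in $L^2(Z)$.

As $R$ can be arbitrarily large, the sub-mean-value inequality shows that $(u_k)$ is uniformly bounded on every compact subset of $\mathbb R^N$.

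**Step 4. The limit.** By Harnack's convergence theorem, $u=\lim u_k$ is harmonic on $\Omega$. It satisfies $u\ge h$, and it is positive because $\Omega$ is connected.

Let $p\in E$, and let $M$ bound all the $u_k$ on $\{|x-p|\le r\}$. By (4) and the maximum principle,
$$u_k\le Mr^{-2}b_p\qquad\text{on }\Omega\cap\{|x-p|<r\}.$$
The same bound holds for $u$, so $u(x)\to0$ as $x\to p$. This proves (a). $\square$

## 4. Minimality

The function $u$ just constructed has the following property:
$$\text{if $w$ is harmonic on $\Omega$, $c\ge0$, and $w\ge ch$ on $\Omega$, then $w\ge cu$.} \tag{7}$$
Indeed, the maximum principle gives $w\ge cu_k$ on each $\Omega_k$.

We also need the classical fact that $h$ is minimal on $U$ (see [5]). Here is a proof. Let $g$ be harmonic on $U$ with $0\le g\le h$. Then $g$ vanishes continuously on $\partial U$, and so is smooth up to $\partial U$. Let $\psi$ be a Dirichlet eigenfunction of $B'$ with eigenvalue $\gamma^2$, where $\gamma\ge\alpha$. The coefficient $G(t)=\int_{B'}g(\cdot,t)\psi$ satisfies $G''=\gamma^2G$ and $|G(t)|\le Ce^{\alpha t}$ on all of $\mathbb R$. Thus $G=0$ if $\gamma>\alpha$, and $G$ is a multiple of $e^{\alpha t}$ if $\gamma=\alpha$. The eigenfunctions are complete and the first eigenvalue is simple, so $g$ is a multiple of $h$.

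Now suppose $u=v+w$, with $v,w\ge0$ harmonic on $\Omega$. We use the usual argument for the Riesz decomposition property. On $U$, the subharmonic function $(h-w)^+$ is majorized by each of the harmonic functions $h$ and $v$. Its least harmonic majorant $g$ on $U$ therefore satisfies
$$(h-w)^+\le g\le\min\{h,v\}.$$
Hence $g=ch$ for some $c\in[0,1]$, and
$$v\ge ch,\qquad w\ge(1-c)h$$
on $U$. These inequalities also hold on $\Omega\setminus U$, where $h=0$. By (7), $v\ge cu$ and $w\ge(1-c)u$. Since $v+w=u$, it follows that $v=cu$. Thus $u$ is minimal. $\square$

## 5. Proof that (a) implies (b)

Let $u$ be as in (a). Let $\sigma$ denote surface measure, which on $\partial B'$ is counting measure when $N=2$. We first show that
$$\int_{\partial B'\times(-1,\infty)}e^{-\alpha t}u\,d\sigma<\infty. \tag{8}$$

For $\frac12<\rho<1$, the function $v(x)=u(\rho x)$ is positive and harmonic near $\overline U$. Put
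$$F(t)=\int_{B'}v(\cdot,t)\,\phi,\qquad P(t)=e^{-2\alpha t}\bigl(e^{\alpha t}F(t)\bigr)' .$$
Green's identity on $B'$ gives
$$P'(t)=e^{-\alpha t}\bigl(F''(t)-\alpha^2F(t)\bigr)=-\kappa e^{-\alpha t}\int_{\partial B'}v(\cdot,t)\,d\sigma .$$
So $P$ is decreasing. If $P(t_0)<0$ for some $t_0$, then $(e^{\alpha t}F)'\le P(t_0)e^{2\alpha t}$ for $t\ge t_0$, which contradicts $F>0$. Hence $P\ge0$, and
$$\kappa\int_{\partial B'\times(-1,\infty)}e^{-\alpha t}u(\rho x)\,d\sigma\le P(-1).$$
The right side is bounded independently of $\rho$, because $u$ is smooth near the compact set $\overline{B'}\times[-1,-\frac12]\subset\Omega$. Letting $\rho\to1$ and using Fatou's lemma proves (8).

Let $\delta_n=\min\{d_n,1\}$. Suppose that $|x'|=1$ and that $t$ lies in the middle half of $(a_n,a_{n+1})$. The open ball of radius $\delta_n/4$ about $(x',t)$ lies in $\Omega$. Harnack's inequality and $u\ge h$ give
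$$u(x',t)\ge c_1\,u\bigl((1-\delta_n/8)x',t\bigr)\ge c_2\,\delta_ne^{\alpha t},$$
where $c_1,c_2>0$ depend only on $N$. By (8), $\sum d_n\delta_n<\infty$. In particular $d_n<1$ for all but finitely many $n$, and (b) follows. This completes the proof of the theorem. $\square$

## 6. An example not covered by the earlier theorem

Let $(a_n)$ list, in increasing order, the numbers $j$ and $j+i/j^2$ for integers $j\ge2$ and $j\le i<j^2$. The interval $[j,j+1]$ contains one gap of length $1/j$ and fewer than $j^2$ gaps of length $1/j^2$. Thus $\sum d_n^2\le\sum 2/j^2<\infty$, and the theorem applies.

However, no subsequence of $(a_n)$ satisfies both (R) and (b). Suppose one did, and let $\ell(t)$ be the length of its gap containing $t$. Then $\int\ell(t)\,dt$ is the sum of its squared gaps, which is finite. For large $j$, all of its gaps that meet $(j,j+1)$ have length less than $1$, and one of them contains $(j,j+1/j)$. By (R), $\ell\ge1/(\nu j)$ almost everywhere on $(j,j+1)$. Hence $\int\ell=\infty$, a contradiction.

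So this $\Omega$ is not contained in any comb-like domain satisfying (R) and (b).
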